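\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cH}{\mathcal H}
\newcommand{\md}{\mathrm{mdim}_M}
\newcommand{\umd}{\overline{\mathrm{mdim}}_M}
\newcommand{\lmd}{\underline{\mathrm{mdim}}_M}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\lbd}{\underline{\dim}_B}
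\newcommand{\graph}{\operatorname{graph}}
\newcommand{\tr}{\operatorname{tr}}

\title[Metric mean dimension and infinitely many branches]{Metric mean dimension of interval maps with infinitely many branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the metric mean dimension of every interval map with infinitely many monotone full branches, with no regularity assumption. The upper metric mean dimension equals $\max_m \ubd(A_m)/m$, where $A_m$ is the critical set of the $m$-th iterate, and there is a corresponding formula for the lower one. Pessil showed that a lower bound on the derivative reduces the upper value to $\ubd(A_1)$. We prove that this assumption can be dropped exactly when $\ubd(A_1)\geq 1/2$, and we find the optimal bound for each H\"older exponent of the inverse branches. We also give a spectral radius formula for a class of transition sets which need not be closed. It extends the inverse limit formula to many discontinuous maps and yields a horseshoe formula for the metric mean dimension of every continuous interval map.
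\end{abstract}

\maketitle

\section{Introduction}

The topological entropy of a piecewise monotone interval map can be found by counting. By a theorem of Misiurewicz and Szlenk \cite{MS}, it is the growth rate of the number of monotone branches of the iterates. By a theorem of Misiurewicz \cite{Mi}, which holds for all continuous interval maps, it is also the supremum of the entropies of horseshoes. For a map with infinitely many full branches both counts are infinite. The metric mean dimension of Lindenstrauss and Weiss \cite{LW} is designed for this situation: it compares the entropy seen at scale $\ep$ with $\log(1/\ep)$.

Pessil \cite{P} studied this invariant through the sequence spaces generated by a transition set, following Friedland \cite{Fr}. He proved that the unilateral and bilateral spaces of a closed transition set have the same metric mean dimension, and that so do a continuous map and its inverse limit \cite[Theorems A and B]{P}; for surjective maps see also \cite[Lemma 3.8]{BS}. This led him to a definition for discontinuous maps. For a map with infinitely many full branches and derivative bounded away from zero, he proved that the upper metric mean dimension is the upper box dimension of the critical set, and obtained an inequality for the lower dimensions \cite[Theorem C]{P}. He also gave one example where the conclusion survives although the derivative vanishes.

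In this paper we remove the assumption on the derivative. The answer then involves the critical sets of all the iterates, as in the formula of Misiurewicz and Szlenk, and it is valid at each scale up to a universal additive constant (Theorem~\ref{thmB}). From it we determine all the values that the metric mean dimension can take for a given critical set (Theorem~\ref{thmC}), and the largest value compatible with a given H\"older regularity (Theorem~\ref{thmD}). For maps whose branches are neither monotone nor full we prove a formula in terms of covering matrices (Theorem~\ref{thmA}), which also extends the inverse limit formula beyond closed transition sets on the interval.

The rest of this section contains the statements and some examples. Section~\ref{prelim} fixes the definitions and a few counting facts. The four theorems are proved in Sections~\ref{proofA}--\ref{proofD}.

\subsection{Subshifts of compact type}
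Throughout, $I=[0,1]$ carries the Euclidean distance, points count as intervals, and $\KK$ is either $\NN=\{0,1,\dots\}$ or $\ZZ$. A transition set $\Ga\subset I\times I$ generates the sequence spaces
$$\Ga_\KK=\{(x_i)_{i\in\KK}\colon (x_i,x_{i+1})\in\Ga\text{ for all }i\in\KK\}.$$
We write $h_\ep(\Ga_\KK)$ for the entropy of the shift at scale $\ep$ (see Section~\ref{prelim}). As in \cite{P}, the metric mean dimensions of an arbitrary map $T\colon I\to I$ are defined to be those of $\Ga_\NN$ for $\Ga=\graph(T)$. The space $\Ga_\ZZ$ is the \emph{inverse limit} of $T$.

For $E\subset I$, let $\Ga(E)=\{y\colon (x,y)\in\Ga\text{ for some }x\in E\}$, and let $\Ga^m$ be the $m$-th iterate of this operation. Instead of closedness, we assume:
\begin{itemize}
\item[(D1)] $\Ga(\{x\})\neq\emptyset$ for every $x\in I$.
\item[(D2)] There is $\kappa\geq1$ such that $\Ga(J)$ has at most $\kappa$ connected components for every interval $J\subset I$.
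\end{itemize}
These conditions hold for the graph of a continuous map, for finite unions of such graphs, and for the graph of a map with finitely many discontinuities.

Given an integer $q\geq2$, the \emph{boxes} are the $q$ intervals $[\frac{i-1}q,\frac iq)$, the last one being closed. For $m\geq1$, let $M_m$ be the $q\times q$ matrix whose entry $(P,Q)$ is $1$ if the box $Q$ is contained in $\Ga^m(P)$, and $0$ otherwise. Denoting the spectral radius by $r(\cdot)$, put
$$\rho_q=\max\Big\{1,\ \sup_{s\geq1}\ \sup_{m_1,\dots,m_s\geq1} r(M_{m_1}\cdots M_{m_s})^{1/(m_1+\dots+m_s)}\Big\}.$$

\begin{maintheorem}\label{thmA}
Let $\Ga\subset I\times I$ be any set satisfying \emph{(D1)} and \emph{(D2)}. For $0<\ep\leq1/2$, $q=\lfloor1/\ep\rfloor$ and $\KK\in\{\NN,\ZZ\}$,
$$-\log2\ \leq\ h_\ep(\Ga_\KK)-\log\rho_q\ \leq\ \log(4\kappa+2).$$
Consequently,
$$\umd(\Ga_\NN)=\umd(\Ga_\ZZ)=\limsup_{q\to\infty}\frac{\log\rho_q}{\log q},$$
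and the same holds for $\lmd$ with $\liminf$.
\end{maintheorem}

The spectral estimate in \cite[Lemma 6.1]{P}, which goes back to \cite{Fr}, uses the matrix of one-step intersections and is only an upper bound. Our proof adapts Misiurewicz's covering argument \cite{Mi} and Hofbauer's method of following the images of intervals \cite{Ho} to a fixed scale. Some substitute for closedness is needed, as the next example shows.

\begin{example}
Enumerate the finite words with rational entries in $I$. Perturb the entries of the $k$-th word by less than $1/k$, so that all the resulting points of $I$ are distinct and nonzero. Let $T$ send each of these points to the next one in its word, when there is one, and let $T=0$ elsewhere. For $\Ga=\graph(T)$, the space $\Ga_\NN$ is dense in $I^\NN$, so it has metric mean dimension $1$. However, $\Ga_\ZZ$ consists of the zero sequence alone.
\end{example}

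Let $T\colon I\to I$ be continuous. An \emph{$(m,\ep)$-horseshoe with $p$ legs} consists of a compact interval $J$ and compact subintervals $K_1,\dots,K_p$ of $J$ such that $T^m(K_i)\supset J$ for all $i$, and $\max_{0\leq t<m}|T^tx-T^ty|\geq\ep$ whenever $x$ and $y$ lie in different legs. Let $s_\ep(T)$ be the supremum of $\frac1m\log p$ over all such horseshoes and all $m\geq1$.

\begin{corollary}\label{horseshoe}
For every continuous map $T\colon I\to I$ and $0<\ep\leq1/2$,
$$s_\ep(T)\leq h_\ep(I,T)\leq s_\ep(T)+\log12.$$
Hence $\umd(T)$ and $\lmd(T)$ are the upper and lower limits of $s_\ep(T)/\log(1/\ep)$ as $\ep\to0^+$.
\end{corollary}

Horseshoes and coverings have been used for lower bounds and for computations in particular families in \cite{VV,ARA,KM}. A formula of Misiurewicz type for a family of piecewise affine maps was given by Baraviera, Carvalho and Pessil \cite[Theorem B]{BCP}.

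\subsection{Maps with full branches}
Let $A\subset I$ be a compact set with empty interior which contains $0$ and $1$. The components of $I\setminus A$ are called its \emph{gaps}. Consider a map $T\colon I\to I$, arbitrary on $A$, such that for every gap $J$:
\begin{itemize}
\item[(C1)] $T|_J$ is strictly monotone.
\item[(C2)] $T(J)=(0,1)$.
\end{itemize}
Each inverse branch then extends to a homeomorphism $\psi_J\colon I\to\overline J$. Theorem C of \cite{P} assumes in addition that $A$ has zero Lebesgue measure and that
\begin{itemize}
\item[(C3)] $T$ is differentiable on the gaps and $\inf_{I\setminus A}|T'|>0$.
\end{itemize}
Its conclusions are $\umd(T)=\ubd A$ and $\lmd(T)\leq\lbd A$, with equality in the latter when $\dim_BA$ exists.

The critical set of $T^m$ is
$$A_m=A\cup T^{-1}(A)\cup\dots\cup T^{-(m-1)}(A).$$
Let $N_q(E)$ be the number of boxes that meet a set $E$. Our main result is the following.

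\begin{maintheorem}\label{thmB}
Let $T$ satisfy \emph{(C1)} and \emph{(C2)}, and let $\Ga=\graph(T)$. For $0<\ep\leq1/2$, $q=\lfloor1/\ep\rfloor$ and $\KK\in\{\NN,\ZZ\}$,
\begin{equation}\label{scale}
\Big|\,h_\ep(\Ga_\KK)-\sup_{m\geq1}\frac{\log N_q(A_m)}{m}\,\Big|\leq\log16.
\end{equation}
Consequently, for both $T$ and its inverse limit,
$$\umd=\max_{m\geq1}\frac{\ubd A_m}{m},\qquad
\lmd=\liminf_{q\to\infty}\ \sup_{m\geq1}\frac{\log N_q(A_m)}{m\log q}.$$
\end{maintheorem}

The terms with $m\geq2$ are at most $1/2$, and this number turns out to be an exact threshold.

\begin{maintheorem}\label{thmC}
Let $A$ be as above.
\begin{itemize}
\item[(a)] If $T$ satisfies \emph{(C1)} and \emph{(C2)}, then
\begin{align*}
\ubd A\leq\umd(T)&\leq\max\{\ubd A,\,1/2\},\\
\lbd A\leq\lmd(T)&\leq\max\{\lbd A,\,1/2\}.
\end{align*}
The upper bounds hold for every map which is monotone on each gap, even if its branches are not full or not continuous.
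\item[(b)] If $T$ satisfies \emph{(C1)--(C3)}, then $\umd(T)=\ubd A$ and $\lmd(T)=\lbd A$.
\item[(c)] If $A$ is infinite and $s\in[0,1/2]$, there is a map $T$ satisfying \emph{(C1)} and \emph{(C2)}, for which every $\psi_J$ is a $C^\infty$ diffeomorphism, such that
$$\umd(T)=\max\{\ubd A,\,s\},\qquad\lmd(T)=\max\{\lbd A,\,s\}.$$
\end{itemize}
\end{maintheorem}

Thus, for an infinite set $A$, the equality $\umd(T)=\ubd A$ holds for all maps satisfying (C1) and (C2) if and only if $\ubd A\geq1/2$. The same is true for the lower dimensions. Part (a) also accounts for the example $x\mapsto\sin(1/|x|)$ in \cite[Subsection 7.1]{P}: its critical set has dimension $1/2$, so the upper bound obtained there needs no estimate on derivatives.

\begin{example}\label{flat}
Let $A=\{0\}\cup\{2^{-n}\colon n\geq0\}$ and $p>0$. Let $T$ be affine and full on every gap except $(1/2,1)$, where
$$T(x)=\exp\big(1-(2x-1)^{-1/p}\big).$$
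Then $\dim_BA=0$, whereas $\md(T)=1/(2p+2)$; see Subsection~\ref{exsection}.
\end{example}

Condition (C3) makes the inverse branches uniformly Lipschitz. For $\alpha\in(0,1]$, consider the weaker condition
\begin{itemize}
\item[(H$_\alpha$)] There is $C>0$ such that $|\psi_J(x)-\psi_J(y)|\leq C|x-y|^\alpha$ for all gaps $J$ and all $x,y\in I$.
\end{itemize}
With $u_+=\max\{u,0\}$, define
$$D_m(\beta,\alpha)=1-\prod_{i=0}^{m-1}\Big(1-\frac{\beta}{\alpha^i}\Big)_+,\qquad \Phi(\beta,\alpha)=\max_{m\geq1}\frac{D_m(\beta,\alpha)}m.$$

\begin{maintheorem}\label{thmD}
If $T$ satisfies \emph{(C1)}, \emph{(C2)} and \emph{(H$_\alpha$)}, and $\beta=\ubd A$, then
$$\umd(T)\leq\Phi(\beta,\alpha).$$
For all $\alpha,\beta\in(0,1)$, equality is attained by such a map with $A$ a self-similar Cantor set of dimension $\beta$. Moreover, for these parameters, $\Phi(\beta,\alpha)=\beta$ if and only if $\beta\geq1/2$ or $\alpha\geq1-\beta$.
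\end{maintheorem}

So, when $0<\beta<1/2$, the least H\"older exponent that can replace (C3) in the equality $\umd(T)=\ubd A=\beta$ is $1-\beta$.

\section{Preliminaries}\label{prelim}

\subsection{Metric mean dimension}
For a map $f$ on a metric space $(X,d)$, let $d_n(x,y)=\max_{0\leq j<n}d(f^jx,f^jy)$. Let $S(X,d_n,\ep)$ be the largest cardinality of a subset whose points have pairwise $d_n$-distance at least $\ep$, and put
$$h_\ep(X,f)=\limsup_{n\to\infty}\frac1n\log S(X,d_n,\ep).$$
The upper and lower metric mean dimensions are the upper and lower limits of $h_\ep(X,f)/\log(1/\ep)$ as $\ep\to0^+$.

We apply this to the shift on $\Ga_\KK$, with $d(x,y)=\sup_i2^{-|i|}|x_i-y_i|$. Replacing $\Ga_\KK$ by its closure does not change the two dimensions, so this agrees with the definition in \cite{P}. All entropies of the empty set are taken to be $0$.

Fix $q\geq2$. The \emph{itinerary} of $(x_0,\dots,x_{n-1})$ is the sequence of boxes containing these points. Let $L_n(\Ga_\KK)$ be the number of itineraries of length $n$ that occur in $\Ga_\KK$. This sequence is submultiplicative, and we set
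$$H_q(\Ga_\KK)=\lim_{n\to\infty}\frac1n\log L_n(\Ga_\KK).$$
Clearly $H_q(\Ga_\ZZ)\leq H_q(\Ga_\NN)$.

\begin{lemma}\label{grid}
If $0<\ep\leq1/2$ and $q=\lfloor1/\ep\rfloor$, then $|h_\ep(\Ga_\KK)-H_q(\Ga_\KK)|\leq\log2$.
\end{lemma}

\begin{proof}
Number the boxes from left to right. At least $2^{-n}L_n$ itineraries of length $n$ have the same sequence of parities. Points realizing two of them differ by at least $1/q\geq\ep$ in some coordinate. Hence $h_\ep\geq H_q-\log2$.

Conversely, cut each box into two halves, of length $1/(2q)<\ep$, and choose $\ell$ with $2^{-\ell}<\ep$. Two sequences whose coordinates with index in $[-\ell,n+\ell]\cap\KK$ lie in the same halves have $d_n$-distance less than $\ep$. Hence $S(\Ga_\KK,d_n,\ep)\leq2^{n+2\ell+1}L_{n+2\ell+1}$.
\end{proof}

\subsection{Box dimension}
The upper and lower box dimensions of a nonempty set $E\subset I$ are the upper and lower limits of $\log N_q(E)/\log q$ as $q\to\infty$. When $q$ is fixed we write $N$ for $N_q$.

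\begin{lemma}\label{count}
\begin{itemize}
\item[(a)] If $f$ has values in $I$ and is $L$-Lipschitz on an interval containing $E$, then $N(f(E))\leq(L+2)N(E)$.
\item[(b)] The points within distance $L/q$ of $E$ lie in at most $(2L+3)N(E)$ boxes.
\item[(c)] A compact set $F\subset I$ containing $0$ and $1$ has at most $N(F)$ gaps longer than $1/q$, and each box meets at most two of them.
\item[(d)] If $f_1,\dots,f_\ell\colon E\to I$ are monotone, then the tuples $(f_1(x),\dots,f_\ell(x))$, $x\in E$, have at most $\sum_jN(f_j(E))$ different itineraries.
\end{itemize}
\end{lemma}

\begin{proof}
An interval of length $L/q$ meets at most $L+2$ boxes, which gives (a) and (b). In (c), the left endpoints of these gaps lie in different boxes, and such a gap can only meet a box by containing one of its endpoints. In (d), as $x$ increases, the box of $f_j(x)$ changes at most $N(f_j(E))-1$ times.
\end{proof}

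Part (d) is the classical way of counting orbits within a monotone branch; compare \cite{MS}.

\section{Proof of Theorem~\ref{thmA}}\label{proofA}

Fix $q$. By Lemma~\ref{grid}, it suffices to prove that
\begin{equation}\label{Aineq}
\log\rho_q\leq H_q(\Ga_\ZZ)\qquad\text{and}\qquad H_q(\Ga_\NN)\leq\log\rho_q+\log(2\kappa+1).
\end{equation}
A \emph{chain of type} $(m_1,\dots,m_s)$ is a sequence of boxes $Q_0,\dots,Q_s$ with $Q_j\subset\Ga^{m_j}(Q_{j-1})$ for $1\leq j\leq s$. Its \emph{duration} is $m_1+\dots+m_s$, and it is \emph{closed} if $Q_s=Q_0$. The entry $(P,Q)$ of $M_{m_1}\cdots M_{m_s}$ counts the chains of this type from $P$ to $Q$. We use two standard properties of a nonnegative matrix $M$: its diagonal entries are at most $r(M)$, and $r(M)=\limsup_k(\tr M^k)^{1/k}$.

\subsection{The lower bound}
Take a closed chain at a box $P$ and a point $y\in P$. Choosing predecessors along the chain, we find a finite admissible sequence which starts in $P$, visits the boxes of the chain at the prescribed times, and ends at $y$. Since its first point is again in $P$, the process can be repeated indefinitely into the past. By (D1), the sequence also extends into the future. So the chain is realized by a point of $\Ga_\ZZ$.

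Different closed chains of the same type give different itineraries. For $M=M_{m_1}\cdots M_{m_s}$ and $m=m_1+\dots+m_s$, we therefore have $L_{km}(\Ga_\ZZ)\geq\tr M^k$ for all $k$. This proves the first inequality in \eqref{Aineq}.

\subsection{The upper bound}
We first claim that there are at most $q(nq)^q\rho_q^n$ chains of any given type of duration less than $n$.

Given a chain $Q_0,\dots,Q_s$, put $a_1=0$. Let $b_i$ be the last index with $Q_{b_i}=Q_{a_i}$, and let $a_{i+1}=b_i+1$, stopping when $b_i=s$. The boxes $Q_{a_i}$ are distinct, so there are at most $q$ steps. Hence there are at most $q(nq)^q$ possibilities for the indices $b_i$ and the boxes $Q_{a_i}$. Once these are fixed, the portion between $a_i$ and $b_i$ is a closed chain of given type at a given box. If its duration is $t$, there are at most $\rho_q^t$ possibilities for it, by the bound on diagonal entries. Multiplying these bounds proves the claim.

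Now let $x\in\Ga_\NN$ have itinerary $P_0,\dots,P_{n-1}$. Put $Y_0=P_0$, and let $Y_{i+1}$ be the component of $\Ga(Y_i)\cap P_{i+1}$ which contains $x_{i+1}$. The intervals $Y_i$ determine the itinerary, so it is enough to count their sequences. Call $i$ \emph{full} if $Y_i=P_i$, and let $0=t_0<\dots<t_s<n$ be the full times.

Since $Y_{i+1}\subset\Ga(Y_i)$, the boxes $P_{t_0},\dots,P_{t_s}$ form a chain of type $(t_1-t_0,\dots,t_s-t_{s-1})$. An interval meets at most two boxes without containing them. So, by (D2), when $i+1$ is not full there are at most $2\kappa$ possibilities for $Y_{i+1}$ given $Y_i$. Summing over the sets of full times, we obtain
$$L_n(\Ga_\NN)\leq q(nq)^q\rho_q^n\sum_{s=0}^{n-1}\binom{n-1}s(2\kappa)^{n-1-s}=q(nq)^q\rho_q^n(2\kappa+1)^{n-1}.$$
This completes the proof of \eqref{Aineq}.\qed

\subsection{Proof of Corollary~\ref{horseshoe}}
An $(m,\ep)$-horseshoe with $p$ legs provides $p^k$ points which are $\ep$-separated for $d_{km}$. Thus $s_\ep(T)\leq h_\ep(I,T)$. Also $s_\ep(T)\geq0$, because $T$ has a fixed point.

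Let $q=\lfloor1/\ep\rfloor$ and $\Ga=\graph(T)$. Theorem~\ref{thmA} with $\kappa=1$ gives
$$h_\ep(I,T)\leq h_\ep(\Ga_\NN)\leq\log\rho_q+\log6.$$
Let $M=M_{m_1}\cdots M_{m_s}$ and $m=m_1+\dots+m_s$. Among the closed chains counted by $\tr M^k$, at least $2^{-km}q^{-1}\tr M^k$ start at the same box $P$ and have the same sequence of parities.

By continuity, the covering relations pass to the closures of the boxes. Recall that if the continuous image of a compact interval contains a compact interval, then some compact subinterval is mapped exactly onto it. So each of these chains gives a compact subinterval of $\overline P$ which visits the closures of its boxes at the prescribed times and is mapped onto $\overline P$ by $T^{km}$. Distinct boxes of equal parity are at distance at least $\ep$, so these subintervals are the legs of a $(km,\ep)$-horseshoe. Letting $k\to\infty$ and taking the supremum over $M$, we get $\log\rho_q\leq s_\ep(T)+\log2$.\qed

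\section{Proof of Theorem~\ref{thmB}}\label{proofB}

Fix $q\geq2$. For a map satisfying (C1) and (C2), put
$$\Lambda_q=\sup_{m\geq1}\frac1m\log N_q(A_m).$$
The complement of $A_m$ is the disjoint union of the open intervals $\psi_{J_1}\circ\dots\circ\psi_{J_m}((0,1))$, where $J_1,\dots,J_m$ are gaps of $A$. By induction, this union is dense. Thus $A_m$ is compact with empty interior, and $T^m$ maps each of its gaps onto $(0,1)$.

\subsection{The lower bound}
The following argument is a variant of the one in \cite[Proposition 7.2]{P}. We apply it to all iterates, and we select branches by position instead of by length.

\begin{proposition}\label{lower}
If $T$ satisfies \emph{(C1)} and \emph{(C2)}, then $H_q(\Ga_\ZZ)\geq\Lambda_q-\log3$.
\end{proposition}

\begin{proof}
Fix $m$ and choose points $a_1<\dots<a_\nu$ of $A_m$ in different boxes, where $\nu=N(A_m)\geq2$. For $1\leq i\leq p=\lfloor\nu/2\rfloor$, choose a gap $K_i$ of $A_m$ inside $(a_{2i-1},a_{2i})$. No box meets two of these gaps.

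Since $T^m(K_i)=(0,1)$, for every word $(i_0,\dots,i_{k-1})$ there is $x$ with $T^{jm}x\in K_{i_j}$ for $0\leq j<k$. By (C2), this point has an infinite backward orbit. Hence $L_{km}(\Ga_\ZZ)\geq p^k\geq(\nu/3)^k$.
\end{proof}

\subsection{The upper bound}
In this subsection we only assume that $T$ is monotone, not necessarily strictly, on each gap of $A$. Consider the partition of $I$ into the gaps and the single points of $A$, and call its elements \emph{letters}. For a word $w=w_0\dots w_{m-1}$, let
$$Z_w=\{x\colon T^jx\in w_j\text{ for }0\leq j<m\}$$
be its cylinder, of \emph{order} $m$. For the empty word, $Z_w=I$. By induction on $m$, the set $Z_w$ is empty or an interval, and $T^j$ is monotone on it for $0\leq j\leq m$.

Let $E_m$ be the set of infima of the nonempty cylinders of order $m$. Then $E_1\subset A$. If $T$ is continuous on the gaps, a point outside $A_m$ is interior to its cylinder of order $m$. So in that case
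\begin{equation}\label{EA}
E_m\subset A_m.
\end{equation}

\begin{proposition}\label{upper}
Let $T$ be monotone on each gap and let $\la=\sup_{m\geq1}N(E_m)^{1/m}$. Then $H_q(\Ga_\NN)\leq\log(8\la)$.
\end{proposition}

\begin{proof}
Note that $1\leq\la\leq q$. Call a nonempty word, or its cylinder, \emph{wide} if the cylinder meets at least two boxes. We record four properties.
\begin{itemize}
\item[(W1)] Nonempty prefixes of wide words are wide.
\item[(W2)] Each box meets at most two wide cylinders of order $m$.
\item[(W3)] There are at most $\la^m$ wide words of length $m$.
\item[(W4)] A nonempty cylinder of order $m$ which is not wide lies in a box that meets $E_m$.
\end{itemize}
The first is clear. The second holds because a wide cylinder which meets a box contains one of its endpoints. For the third, a wide cylinder contains the right endpoint of the box where its infimum lies, so different wide cylinders of order $m$ have their infima in different boxes. The fourth holds because boxes are closed on the left.

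Call a word \emph{decomposable} if it is empty or a concatenation of wide words. By (W1), prefixes of decomposable words are decomposable. By (W3), there are at most $(2\la)^m$ decomposable words of length $m$.

\smallskip
\noindent\textbf{Step 1: Cutting an orbit into blocks.}
Let $w_0\dots w_{n-1}$ be the word of an orbit segment. Call $t$ a \emph{cut} if none of the words $w_s\dots w_t$, $0\leq s\leq t$, is wide. Split the segment after each cut. This produces \emph{complete} blocks, which end at a cut, followed by at most one incomplete block.

Suppose a block starts at time $a$, and let $i$ be a time in it which is not a cut. We claim that $w_a\dots w_i$ is decomposable. Indeed, some $w_s\dots w_i$ is wide. We have $s\geq a$, since otherwise (W1) would contradict the fact that $a-1$ is a cut. By induction on $i$, the word $w_a\dots w_{s-1}$ is decomposable, and the claim follows.

Thus the word of the incomplete block is decomposable. The word of a complete block consists of a decomposable word followed by one letter, and it has no wide suffix.

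\smallskip
\noindent\textbf{Step 2: Complete blocks of length $\ell$ have at most $(4\la)^\ell$ itineraries.}
For a decomposable word $u$ of length $\ell-1$, let $G_u$ be the set of points of $Z_u$ whose word of length $\ell$ has no wide suffix. The maps $T^0,\dots,T^{\ell-1}$ are monotone on $G_u$. By Lemma~\ref{count}(d), the number of itineraries to be counted is at most
$$\sum_{j=0}^{\ell-1}\ \sum_uN(T^jG_u).$$
Fix $j$ and write $u=u'u''$, where $u'$ has length $j$. Then $u'$ is decomposable and $T^jG_u\subset Z_{u''}$. Moreover, every point of $T^jG_u$ lies in a cylinder of order $\ell-j$ which is not wide. By (W4), every box that meets $T^jG_u$ also meets $E_{\ell-j}$.

If $j=\ell-1$, the inner sum is therefore at most $(2\la)^{\ell-1}N(E_1)\leq(2\la)^\ell$.

Suppose $j<\ell-1$. Each word $u$ for which $u''$ is not wide contributes at most $1$, giving at most $(2\la)^{\ell-1}$ in total. For a fixed $u'$, the words with $u''$ wide contribute together at most $2N(E_{\ell-j})$, by (W2). Hence the inner sum is at most
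$$(2\la)^{\ell-1}+(2\la)^j\cdot2\la^{\ell-j}\leq(2\la)^\ell.$$
Summing over $j$ gives at most $\ell(2\la)^\ell\leq(4\la)^\ell$ itineraries.

\smallskip
\noindent\textbf{Step 3: Conclusion.}
By Lemma~\ref{count}(d), a cylinder of order $\ell$ carries at most $\ell q$ itineraries of length $\ell$. So incomplete blocks of length $\ell$ have at most $\ell q(2\la)^\ell\leq q(4\la)^\ell$ itineraries. There are at most $2^n$ possible sets of cuts. Therefore $L_n(\Ga_\NN)\leq q(8\la)^n$.
\end{proof}

\subsection{End of the proof}
Under (C1) and (C2), Propositions~\ref{lower} and \ref{upper} together with \eqref{EA} give
$$\Lambda_q-\log3\leq H_q(\Ga_\ZZ)\leq H_q(\Ga_\NN)\leq\Lambda_q+\log8.$$
With Lemma~\ref{grid}, this proves \eqref{scale} and the formula for $\lmd$.

Since $N_q(A_m)\leq q$, for every $k\geq1$ we have
$$0\leq\frac{\Lambda_q}{\log q}-\max_{m\leq k}\frac{\log N_q(A_m)}{m\log q}\leq\frac1k.$$
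An upper limit commutes with a finite maximum. Letting $q\to\infty$ and then $k\to\infty$, we obtain $\umd=\sup_m\ubd(A_m)/m$. The supremum is attained because its terms are nonnegative and tend to zero.\qed

\section{Proof of Theorem~\ref{thmC}}\label{proofC}

In this section $C$ denotes positive constants independent of $q$ and $m$.

\subsection{Parts (a) and (b)}
The lower bounds in (a) come from the term $m=1$ in \eqref{scale}. For the upper bounds, Proposition~\ref{upper} with $E_1\subset A$ and $N(E_m)\leq q$ gives
$$H_q(\Ga_\NN)\leq\max\{\log N_q(A),\ \tfrac12\log q\}+\log8$$
for every map which is monotone on the gaps.

For the remaining parts we use a criterion under which only $A$ and $A_2$ matter.

\begin{lemma}\label{twostep}
Let $T$ satisfy \emph{(C1)} and \emph{(C2)}. Suppose there is $L\geq1$ such that, for all gaps $J$ and $J'$, either $\psi_J$ is $L$-Lipschitz on $J'$ or $\psi_J\circ\psi_{J'}$ is $L$-Lipschitz on $I$. Then, as $q\to\infty$,
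$$\Lambda_q=\max\{\log N_q(A),\ \tfrac12\log N_q(A_2)\}+O(1).$$
\end{lemma}

\begin{proof}
For $m\geq3$,
$$A_m=A_2\cup\bigcup_{J,J'}\psi_J(A_{m-1}\cap J').$$
We estimate the number of boxes met by this union using Lemma~\ref{count}. The set $A_2$ and the terms with $|\psi_J(J')|\leq L/q$ meet at most $CN(A_2)$ boxes altogether. There are at most $N(A_2)$ other pairs $(J,J')$, and they are of two kinds.

If $\psi_J\circ\psi_{J'}$ is $L$-Lipschitz, the pair contributes at most $CN(A_{m-2})$ boxes, since $A_{m-1}\cap J'\subset\psi_{J'}(A_{m-2})$.

Otherwise $\psi_J$ is $L$-Lipschitz on $J'$, so both $J$ and $J'$ are longer than $1/q$. There are at most $N(A)$ such gaps $J$. For each of them, the contribution of these pairs is at most
$$(L+2)\sum_{|J'|>1/q}N(A_{m-1}\cap J')\leq2(L+2)N(A_{m-1}).$$

Hence, for some $C\geq1$,
$$N(A_m)\leq C\big(N(A)N(A_{m-1})+N(A_2)N(A_{m-2})\big).$$
By induction, $N(A_m)\leq(2C\mu)^m$ for all $m$, where $\mu=\max\{N(A),N(A_2)^{1/2}\}$. The opposite bound $\Lambda_q\geq\log\mu$ is immediate.
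\end{proof}

Since $A_2=A\cup\bigcup_J\psi_J(A)$, Lemma~\ref{count}(b) also gives
\begin{equation}\label{A2}
N(A_2)\leq CN(A)+\sum_{|J|>1/q}N(\psi_J(A)).
\end{equation}
Under (C3), the maps $\psi_J$ are uniformly Lipschitz by the Mean Value Theorem. Then \eqref{A2} and Lemma~\ref{count}(a),(c) give $N(A_2)\leq CN(A)^2$, and Lemma~\ref{twostep} gives $\Lambda_q=\log N_q(A)+O(1)$. This proves (b).

\subsection{Part (c)}
If $s=0$, take affine branches and apply (b). Suppose $s>0$. For $n\geq1$, put $b_n=n^{1-1/(2s)}$ if $s<1/2$, and $b_n=1/(1+\log n)$ if $s=1/2$. The set $B=\{0\}\cup\{b_n\colon n\geq1\}$ has box dimension $2s$.

Choose gaps $R_1,R_2,\dots$ with strictly decreasing lengths $\ell_j\leq2^{-j}$, leaving infinitely many other gaps. On every other gap, let $T$ be affine, increasing and full. On $A$, let $T=0$. Put $\delta_j=\ell_j^{\,j}$, choose $n_j$ with $b_{n_j}\leq\delta_{j+1}$, and let $B_j=\{0,b_{n_j},\dots,b_1\}$.

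Fix a nondecreasing $C^\infty$ function $\varphi\colon\RR\to I$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For each $j$, select $n_j$ of the gaps on which $T$ is affine. Let $g_j\colon I\to I$ take the values of $B_j$, in increasing order, on the $n_j+1$ components of the complement of the selected gaps. On each selected gap $S$, interpolate by an affine rescaling of $\varphi|_I$. Then $g_j$ is nondecreasing and $C^\infty$, it satisfies $g_j(A)=B_j$, and $g_j'\leq\|\varphi'\|_\infty/|S|$ on $S$. Define the branch on $R_j$ by
$$\psi_{R_j}(y)=\inf R_j+\frac{\ell_j}2\big(y+g_j(y)\big).$$
This is a $C^\infty$ diffeomorphism from $I$ onto $\overline{R_j}$.

The map $\psi_{R_j}$ is $1$-Lipschitz on every gap that was not selected for $j$. If $S$ was selected, then $\psi_S$ is affine with slope $|S|$, so $\psi_{R_j}\circ\psi_S$ is $(1+\|\varphi'\|_\infty)$-Lipschitz. Thus Lemma~\ref{twostep} applies, and it remains to estimate $N(A_2)$.

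By Lemma~\ref{count}(d), the pairs $(y,g_j(y))$ with $y\in A$ have at most $N(A)+N(B)$ itineraries. On the points with a given itinerary, $\psi_{R_j}$ varies by at most $1/q$. So $N(\psi_{R_j}(A))\leq3(N(A)+N(B))$. At most $\log_2q$ of the gaps $R_j$ are longer than $1/q$, and \eqref{A2} gives
\begin{equation}\label{A2up}
N(A_2)\leq CN(A)^2+C\log q\,\big(N(A)+N(B)\big).
\end{equation}

For large $q$, choose $j$ with $\delta_{j+1}\leq1/q<\delta_j$. Then $N(B_j)\geq N(B)-2$ and $\ell_j>q^{-1/j}$. Since
$$|\psi_{R_j}(y)-\psi_{R_j}(y')|\geq\frac{\ell_j}2|g_j(y)-g_j(y')|,$$
the points $y$ that $\psi_{R_j}$ sends into one box are sent by $g_j$ into at most $4/\ell_j$ boxes. As $j\to\infty$ with $q$, we obtain
\begin{equation}\label{A2low}
N(A_2)\geq\frac{\ell_j}4N(B_j)\geq q^{2s-o(1)}.
\end{equation}
By Lemma~\ref{twostep}, \eqref{A2up} and \eqref{A2low},
$$\frac{\Lambda_q}{\log q}=\max\Big\{\frac{\log N_q(A)}{\log q},\ s\Big\}+o(1).$$
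Taking upper and lower limits finishes the proof.\qed

\subsection{The map of Example~\ref{flat}}\label{exsection}
The only inverse branch which is not affine is $\psi(y)=\frac12(1+(1-\log y)^{-p})$, and $0<\psi'(y)\leq p/(2y)$. So $\psi$ is Lipschitz on $(1/2,1)$, and its compositions $\psi\circ\psi_{J'}$ with the affine inverse branches are uniformly Lipschitz. Hence Lemma~\ref{twostep} applies.

We have $N_q(A)=O(\log q)$. The set $\psi(A)$ is an affine copy of $\{0\}\cup\{(1+n\log2)^{-p}\colon n\geq0\}$, which has box dimension $1/(p+1)$. By \eqref{A2}, this is also the box dimension of $A_2$. Therefore $\md(T)=1/(2p+2)$.

\section{Proof of Theorem~\ref{thmD}}\label{proofD}

\subsection{The upper bound}
By Theorem~\ref{thmB}, it suffices to show that $\ubd A_m\leq D_m(\beta,\alpha)$ for all $m$. We use a family of contents whose exponent is multiplied by $\alpha$ at each application of an inverse branch. This idea comes from the estimates for H\"older images in terms of dimension profiles; see \cite[Theorem 2.6]{Fa}.

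For $c,\ep\in(0,1]$, let $\cH_c(E,\ep)$ be the infimum of $\sum_i|U_i|^c$ over the finite covers of $E$ by intervals $U_i\subset\RR$ of length at least $\ep$. Fix $t>\beta$, put $A_0=\{0,1\}$, and let
$$\gamma_m(c)=\prod_{i=0}^{m-1}\Big(1-\frac t{c\alpha^i}\Big)_+.$$
We claim that, for all $m\geq0$ and $c,\ep\in(0,1]$,
\begin{equation}\label{content}
\cH_c(A_m,\ep)\leq C\ep^{c\gamma_m(c)},
\end{equation}
where $C$ does not depend on $\ep$.

The claim is clear if $m=0$. It is also clear if $\gamma_m(c)=0$, using the cover by $I$. Otherwise we argue by induction. Put $\gamma=\gamma_{m-1}(c\alpha)$ and $\ell=\ep^\gamma\in[\ep,1]$, and recall that $A_m=A\cup\bigcup_J\psi_J(A_{m-1})$.

Since $t>\ubd A$, the set $A$ and its gaps of length at most $\ell$ are covered by at most $C\ell^{-t}$ intervals of length $3\ell$. Their total cost is at most $C\ell^{c-t}$.

There are at most $C\ell^{-t}$ longer gaps $J$. By (H$_\alpha$), with its constant taken to be at least $1$, each $\psi_J$ sends an interval $U$ of length at least $\ep^{1/\alpha}$ into an interval of length $C|U|^\alpha\geq\ep$. By the induction hypothesis,
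$$\cH_c(\psi_J(A_{m-1}),\ep)\leq C\,\cH_{c\alpha}(A_{m-1},\ep^{1/\alpha})\leq C\ep^{c\gamma}=C\ell^c.$$
Altogether,
$$\cH_c(A_m,\ep)\leq C\ell^{c-t}=C\ep^{c\gamma(1-t/c)}=C\ep^{c\gamma_m(c)},$$
which proves \eqref{content}.

Finally, $N_q(A_m)\leq3q\,\cH_1(A_m,1/q)$. Hence $\ubd A_m\leq1-\gamma_m(1)=D_m(t,\alpha)$, and we let $t$ decrease to $\beta$.

\subsection{Sharpness}
Fix $\alpha,\beta\in(0,1)$, and let $A$ be the central Cantor set with ratio $r=2^{-1/\beta}<1/2$. Its basic intervals of generation $n$ are indexed in increasing order by the words $\tau\in\{0,1\}^n$, ordered lexicographically. The central gap $J_\tau$ of such an interval has length $(1-2r)r^n$, and we call it a gap of generation $n$.

For distinct binary words of equal length, let $k(\omega,\omega')$ be the length of their longest common prefix. The basic intervals indexed by $\tau\neq\tau'$ are at distance at least
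\begin{equation}\label{cantor}
(1-2r)\,2^{-k(\tau,\tau')/\beta}.
\end{equation}

Let $m$ attain the maximum defining $\Phi(\beta,\alpha)$. If $m=1$, affine branches give the required map. Suppose $m\geq2$ and put $c_i=\alpha^i$. Then $\beta<c_{m-2}$, for otherwise $D_{m-1}=1$ and $m$ would not be a maximizer. We will construct $T$ satisfying (H$_\alpha$) with $\ubd A_m\geq D_m(\beta,\alpha)$. Below, the constants $a,C>0$ and those implicit in $\asymp$ depend only on $\alpha$, $\beta$ and $m$.

\smallskip
\noindent\textbf{Step 1: One scale.}
Take $\theta\in(0,1)$ with $\theta\leq\beta/c_{m-1}$, and a large integer $b$. Put $t_{m-1}=\lfloor\theta b\rfloor$ and, for $i=m-2,\dots,0$,
$$n_i=\Big\lfloor\frac\beta{c_i}(b-t_{i+1})\Big\rfloor,\qquad t_i=t_{i+1}+n_i.$$
As $b\to\infty$,
\begin{equation}\label{limit}
\frac{t_0}b\longrightarrow1-(1-\theta)\prod_{i=0}^{m-2}\Big(1-\frac\beta{c_i}\Big).
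\end{equation}
Moreover, each $n_i\to\infty$, and $n_i/n_{i+1}\to\alpha(1-\beta/c_{i+1})<1$ for $i\leq m-3$. So the $n_i$ are distinct for large $b$.

We shall define the branches on the gaps of generations $n_{m-2},\dots,n_0$, together with sets
$$X_i=\{y^i_\omega\colon\omega\in\{0,1\}^{t_i}\}\subset A_{m-i},$$
indexed in increasing order. For $i\geq1$ they will satisfy
\begin{equation}\label{spread}
|y^i_\omega-y^i_{\omega'}|\geq a\,2^{-(b-t_i+k(\omega,\omega'))/c_i}\qquad(\omega\neq\omega'),
\end{equation}
and $X_0$ will be $a2^{-b}$-separated.

Let $X_{m-1}$ consist of the left endpoints of the basic intervals of generation $t_{m-1}$. For $0\leq k\leq t_{m-1}$ we have
$$k(c_{m-1}/\beta-1)\leq b-t_{m-1}.$$
This is trivial if $c_{m-1}\leq\beta$, and otherwise it follows from $t_{m-1}\leq\beta b/c_{m-1}$. Thus \eqref{cantor} implies \eqref{spread} for $i=m-1$.

Suppose $X_{i+1}$ has been defined, where $0\leq i\leq m-2$. Write $t=t_{i+1}$ and $\xi=2^{-1/c_i}\leq1/2$. For $\omega\in\{0,1\}^t$, put
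$$z_\omega=\frac{1-\xi}{1-\xi^t}\sum_{j=1}^t\omega_j\xi^{j-1}.$$
These points increase from $0$ to $1$. Summing geometric series shows that, for $k=k(\omega,\omega')$,
\begin{equation}\label{z}
(1-2\xi)\xi^k+\xi^t\leq|z_\omega-z_{\omega'}|\leq\xi^k.
\end{equation}
Let $g\colon I\to I$ satisfy $g(y^{i+1}_\omega)=z_\omega$, be affine between consecutive points of $X_{i+1}$, and be constant before the first point and after the last. For every gap $J$ of generation $n_i$, define
$$\psi_J(y)=\inf J+\frac{|J|}2\big(y+g(y)\big).$$
By the choice of $n_i$, we have $|J|\asymp2^{-(b-t)/c_i}$. Since $\alpha/c_{i+1}=1/c_i$, inequalities \eqref{z} and \eqref{spread} give
$$|J|\,|z_\omega-z_{\omega'}|\leq C\,2^{-(b-t+k)/c_i}\leq C\,|y^{i+1}_\omega-y^{i+1}_{\omega'}|^\alpha.$$
Piecewise affine interpolation increases an $\alpha$-H\"older constant by a factor of at most $3$: split any interval at the first and last nodes it contains. Thus $\psi_J$ is $\alpha$-H\"older with a constant independent of $b$ and $\theta$.

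For $\tau\in\{0,1\}^{n_i}$ and $\omega\in\{0,1\}^t$, set
$$y^i_{\tau\omega}=\psi_{J_\tau}(y^{i+1}_\omega)\in A_{m-i}.$$
Consider two of these points, with indices $\tau\omega\neq\tau'\omega'$, and now let $k=k(\tau\omega,\tau'\omega')$.

If $\tau\neq\tau'$, then $k<n_i$, and so
$$k(c_i/\beta-1)\leq n_i(c_i/\beta-1)\leq b-t_i.$$
By \eqref{cantor}, the two points satisfy \eqref{spread}. For $i=0$, the right-hand side of \eqref{spread} is at least $a2^{-b}$.

If $\tau=\tau'$, then by \eqref{z} their distance is at least
$$\tfrac12|J_\tau|\big((1-2\xi)\xi^{k-n_i}+\xi^t\big).$$
For $i\geq1$ we have $\xi<1/2$ and $|J_\tau|\xi^{k-n_i}\asymp2^{-(b-t_i+k)/c_i}$, which gives \eqref{spread}. For $i=0$ we have $|J_\tau|\xi^t\asymp2^{-b}$, which gives the required separation.

This completes the induction. Whatever the branches on the gaps of other generations may be, we conclude that
\begin{equation}\label{many}
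N_{2^b}(A_m)\geq2^{t_0}/C.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Infinitely many scales.}
Choose admissible values $\theta_j\to\min\{1,\beta/c_{m-1}\}$. Carry out Step 1 for pairs $(\theta_j,b_j)$, taking $b_j$ so large that no generation is used twice and the error in \eqref{limit} is less than $1/j$. Let $T$ be affine and full on all remaining gaps, and let $T=0$ on $A$.

Then $T$ satisfies (C1), (C2) and (H$_\alpha$). By \eqref{limit} and \eqref{many}, $\ubd A_m\geq D_m(\beta,\alpha)$. Theorem~\ref{thmB} gives $\umd(T)\geq\Phi(\beta,\alpha)$, and equality follows from the upper bound.

\subsection{The threshold}
Let $\alpha,\beta\in(0,1)$. Since $D_1=\beta$, we always have $\Phi\geq\beta$. If $\beta\geq1/2$, then $D_m/m\leq1/2\leq\beta$ for all $m\geq2$. If $\alpha\geq1-\beta$, then for $m\geq1$
$$D_{m+1}-D_m\leq(1-\beta)^m\frac\beta{\alpha^m}\leq\beta,$$
so $D_m\leq m\beta$. In both cases $\Phi=\beta$. Finally, if $\beta<1/2$ and $\alpha<1-\beta$, then
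$$D_2=\min\Big\{1,\ \beta+\frac{(1-\beta)\beta}\alpha\Big\}>2\beta,$$
and hence $\Phi>\beta$.\qed

\end{document}
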